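\documentclass{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AX}{A_{\mathcal{X}}}
\newcommand{\BY}{B_{\mathcal{Y}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\regret}{\mathfrak{R}}
\newcommand{\tell}{\widetilde{\ell}}
\newcommand{\tcO}{\widetilde{\mathcal{O}}}
\newcommand{\scal}[2]{\left\langle #1,\,#2\right\rangle}
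\newcommand{\indic}[1]{\mathbf{1}\{#1\}}
\newcommand{\LocalOMD}{\texttt{LocalOMD}\xspace}

\title{A short analysis of local mirror descent in extensive-form games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the high-probability regret bound of \LocalOMD, the algorithm of \citet{fiegel2024local} for learning zero-sum imperfect information games from trajectories drawn with a \textit{fixed sampling} policy. We represent each policy by the law of the point at which a random walk on the tree stops. In this representation the importance weights disappear, the losses lie in $[0,1]$, and one telescoping sum shows that the algorithm obeys the classical Hedge inequality. The multiplicative Chernoff bound then gives the theorem, with its original parameters and constant. The same proof shows that a different initial policy and base rate reduce the dependence of the sample complexity on the depth from $H^3$ to $H$.
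\end{abstract}

\section{Introduction}

In an extensive-form game with imperfect information, a player chooses actions knowing only an information set that contains the current state. Under perfect recall \citep{kuhn1953extensive}, these information sets form a tree. If the game is zero-sum and both players have small regret, their average policies are nearly optimal. Learning such policies from sampled trajectories therefore comes down to bounding regret.

In the fixed sampling framework \citep{lanctot2009monte}, a player collects all trajectories with one policy $\mu^s$ and uses them to improve another. For this framework, \citet{fiegel2024local} introduced \LocalOMD, which takes a mirror descent step at each visited information set and passes the value of that step to its parent. Their main theorem bounds the regret after $T$ rounds by $\tcO(H^{3/2}\sqrt{\kappa T})$ with high probability, where $\tcO$ hides logarithmic factors. Here $H$ is the depth of the game and $\kappa$ measures how well $\mu^s$ covers the tree. For the best sampling policy, $\kappa$ is the player's total number of actions $\AX$.

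Their proof, the only one we know, has several stages. It identifies the local steps with a global mirror descent for a weighted dilated entropy, and splits an estimated regret into penalty and stability terms by Bregman identities. It bounds the first term by rearranging nested suprema over subtrees, and the second through the Hessians of Fenchel conjugates. It also applies a Bernstein-type inequality in three places, each with its own second-moment estimate.

These stages can be avoided, because the learning rates of the theorem encode a random walk on the tree. Through this walk, the game becomes a problem with $\AX$ experts and losses in $[0,1]$.

\paragraph{Contributions}
\begin{itemize}
\item We prove the main theorem of \citet{fiegel2024local} for the same algorithm, parameters and constant, for every positive sampling policy and against adaptive opponents (Theorem~\ref{thm:main}). The proof is self-contained. Its only step along the observed trajectory is a telescoping sum, and it needs no Bregman calculus, no bound on the regularized losses and no variance estimate.

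\item The proof covers every positive initial policy and every base rate (Theorem~\ref{thm:general}). It yields the sample complexity $\tcO(H(\AX+\BY)/\epsilon^2)$ for \LocalOMD, where $\BY$ counts the opponent's actions, in place of $\tcO(H^3(\AX+\BY)/\epsilon^2)$ (Corollary~\ref{cor:optimal}).
\end{itemize}

The idea of reading a dilated entropy through fictitious transitions is due to \citet{bai2022nearoptimal} and \citet{fiegel2023adapting}. For the balanced policy, the weights of our walk also appear in \citet{pasteris2026tracking}. The Hedge argument is that of \citet{freund1997decision}. What we add is a single stopped walk, defined for any $\mu^s$, whose stopping law absorbs the importance weights. Appendix~\ref{app:related} gives a closer comparison.

\section{Settings and fixed sampling procedure}

\subsection{Games and regret}

\paragraph{Information sets} We take the side of the min-player in a finite zero-sum game with perfect recall. At each step $h\in[H]$ of an episode, this player sees an information set $x_h\in\cX$, picks an action $a_h\in\cA(x_h)$ and suffers a loss $\ell_h\in[0,1]$. We write
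\[
\cI:=\{(x,a):x\in\cX,\ a\in\cA(x)\},\qquad \AX:=|\cI|,\qquad A:=\max_{x\in\cX}|\cA(x)|\,.
\]
If $A=1$, there is only one policy and the regret is zero, so we assume $A\geq2$. By perfect recall, each pair $(x,a)$ has a unique depth $h$ and a unique history $(x_1,a_1,\dots,x_h,a_h)$ ending with it. Let $\cX_1$ be the information sets of depth $1$, and $\cC(x,a)$ those that directly follow $(x,a)$. The latter set is empty at depth $H$.

\paragraph{Policies and values} A policy $\mu$ gives a distribution $\mu(\cdot|x)$ on each $\cA(x)$. It is \textit{positive} if every action has positive probability. Along the history of $(x,a)$, set
\[
\mu_{1:}(x):=\prod_{i<h}\mu(a_i|x_i)\,,\qquad \mu_{1:}(x,a):=\mu_{1:}(x)\,\mu(a|x)\,.
\]
All plays that reach $(x,a)$ share this history, so $\mu$ contributes the same factor $\mu_{1:}(x,a)$ to the probability of each. Hence, for any opponent policy $\nu$, there is a vector $\ell^\nu$, independent of $\mu$, such that
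\begin{equation}\label{eq:linear}
\E^{\mu,\nu}\big[\ell_h\indic{(x_h,a_h)=(x,a)}\big]=\mu_{1:}(x,a)\,\ell^\nu(x,a)\,.
\end{equation}
The expected total loss is thus $V^{\mu,\nu}=\scal{\mu_{1:}}{\ell^\nu}\in[0,H]$, as in the sequence form of \citet{vonstengel1996efficient}. The regret of $(\mu^t)_{t\in[T]}$ against $(\nu^t)_{t\in[T]}$ is
\[
\regret^T_{\min}:=\max_{\mu}\sum_{t=1}^T\big(V^{\mu^t,\nu^t}-V^{\mu,\nu^t}\big)\,.
\]

\subsection{Fixed sampling policy}

\paragraph{Protocol} Fix a positive policy $\mu^s$. In round $t$, the min-player observes the trajectory $(x_h^t,a_h^t,\ell_h^t)_{h\in[H]}$ of a fresh episode played with $(\mu^s,\nu^t)$, and then computes $\mu^{t+1}$. The opponent may choose $\nu^t$ as any function of the past, which includes the case of self-play. The $\sigma$-algebra $\cF^{t-1}$ contains everything determined before this episode, in particular $\mu^t$ and $\nu^t$.

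\paragraph{Coverage} The quality of $\mu^s$ is measured by
\[
\kappa=\kappa(\mu^s):=\max_\mu\sum_{(x,a)\in\cI}\frac{\mu_{1:}(x,a)}{\mu^s_{1:}(x,a)}\,.
\]
Let $\kappa_x=\kappa(\mu^s|x)$ be the same quantity for the subtree rooted at $x$, with all products starting at $x$. The sum to be maximized is linear in the distribution of the first action, and disjoint subtrees can be optimized separately. Therefore
\begin{equation}\label{eq:kappa}
\kappa=\sum_{x\in\cX_1}\kappa_x\,,\qquad
\kappa_x=\max_{a\in\cA(x)}\frac{1}{\mu^s(a|x)}\Big(1+\sum_{x'\in\cC(x,a)}\kappa_{x'}\Big)\,.
\end{equation}

\begin{remark}\label{rmk:balanced}
Let $N(x)$ be the number of pairs in the subtree rooted at $x$. The \textit{balanced policy} is $\mu^\star(a|x):=\big(1+\sum_{x'\in\cC(x,a)}N(x')\big)/N(x)$. Induction in \eqref{eq:kappa} gives $\kappa(\mu^\star|x)=N(x)$, so $\kappa(\mu^\star)=\AX$.
\end{remark}

\section{Reduction to bounded losses}\label{sec:walk}

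\subsection{Stopped walk}

By \eqref{eq:kappa}, every pair satisfies
\[
w(x,a):=\mu^s(a|x)\,\kappa_x-\sum_{x'\in\cC(x,a)}\kappa_{x'}\ \geq\ 1\,.
\]
The following transition probabilities are therefore nonnegative and sum to one.

\begin{definition}
The \textit{walk of a policy $\mu$} starts at $x\in\cX_1$ with probability $\kappa_x/\kappa$. At an information set $x$ it draws $a\sim\mu(\cdot|x)$, and then
\[
\text{moves to $x'\in\cC(x,a)$ with probability }\frac{\kappa_{x'}}{\mu^s(a|x)\kappa_x}\,,
\quad\text{or stops with probability }\frac{w(x,a)}{\mu^s(a|x)\kappa_x}\,.
\]
We denote by $\pi_\mu$ the law of the pair $(x,a)\in\cI$ at which it stops.
\end{definition}

The walk serves only in the analysis, and it stops by depth $H$. When its probabilities are multiplied along a history, the intermediate factors $\kappa_{x_i}$ cancel, which leaves
\begin{equation}\label{eq:walk}
\mathbb{P}(\text{the walk visits }x)=\frac{\kappa_x}{\kappa}\,\frac{\mu_{1:}(x)}{\mu^s_{1:}(x)}\,,
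\qquad
\pi_\mu(x,a)=\frac{w(x,a)}{\kappa}\,\frac{\mu_{1:}(x,a)}{\mu^s_{1:}(x,a)}\,.
\end{equation}

\subsection{Losses of the experts}

We regard the pairs as experts. In round $t$, the expert $(x_h^t,a_h^t)$ has loss $c^t(x_h^t,a_h^t):=\ell_h^t/w(x_h^t,a_h^t)$ for each $h\in[H]$, and all other experts have loss $0$. Since $w\geq1$, we have $c^t\in[0,1]^{\cI}$.

Let $\bar c^{\,t}:=\E[c^t\,|\,\cF^{t-1}]$. By \eqref{eq:linear}, $\bar c^{\,t}=\mu^s_{1:}\,\ell^{\nu^t}/w$ coordinatewise. Together with \eqref{eq:walk}, this gives for every policy $\mu$
\begin{equation}\label{eq:losses}
\kappa\scal{\pi_\mu}{c^t}=\sum_{h=1}^H\frac{\mu_{1:}(x_h^t,a_h^t)}{\mu^s_{1:}(x_h^t,a_h^t)}\,\ell_h^t\,,
\qquad
\kappa\scal{\pi_\mu}{\bar c^{\,t}}=V^{\mu,\nu^t}\,.
\end{equation}
Up to the factor $\kappa$, the value of a policy is thus the mean loss of a mixture of experts.

\section{\texorpdfstring{\LocalOMD}{LocalOMD} algorithm}

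\subsection{Algorithm}

Algorithm~\ref{alg:local} is \LocalOMD with the Shannon entropy and the learning rates $\eta/\kappa_x$. These rates are constant in time, so the stabilization term of the general algorithm of \citet{fiegel2024local} is zero.

\begin{algorithm}[ht]
\caption{\LocalOMD with the Shannon entropy and rates $\eta/\kappa_x$}
\label{alg:local}
\begin{algorithmic}[1]
\STATE \textbf{Input:} positive policies $\mu^s$ and $\mu^1$, base rate $\eta>0$
\FOR{$t=1$ to $T$}
\STATE Observe $(x_h^t,a_h^t,\ell_h^t)_{h\in[H]}$ using $\mu^s$, and set $q_{H+1}^t\gets0$
\FOR{$h=H$ down to $1$, with $x=x_h^t$}
\STATE $\tell_h^t(a)\gets\indic{a=a_h^t}\,(\ell_h^t+q_{h+1}^t)/\mu^s(a_h^t|x)$ for $a\in\cA(x)$
\STATE Let $\mu^{t+1}(\cdot|x)$ be the minimizer, and $q_h^t$ the minimum, over distributions $p$ on $\cA(x)$, of
$\langle p,\tell_h^t\rangle+(\kappa_x/\eta)\,\KL\big(p\,\|\,\mu^t(\cdot|x)\big)$
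\ENDFOR
\STATE Keep $\mu^{t+1}(\cdot|x)=\mu^t(\cdot|x)$ at all other information sets
\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph{Closed form} At $x=x_h^t$, the step is the usual exponential update
\begin{equation}\label{eq:update}
\mu^{t+1}(a|x)=\mu^t(a|x)\exp\Big(\frac{\eta}{\kappa_x}\big(q_h^t-\tell_h^t(a)\big)\Big)\,.
\end{equation}
To see this, replace $q_h^t$ on the right by the number $q$ that makes the right side a distribution $p^*$. The objective then equals $q+(\kappa_x/\eta)\KL(p\|p^*)$, with minimizer $p^*$ and minimum $q$. In particular, every $\mu^t$ is positive.

\subsection{Theoretical analysis}

The proofs of the statements below are in Appendix~\ref{app:analysis}. We write $\pi^t:=\pi_{\mu^t}$ and $u^t:=q_1^t/\kappa$, and apply operations on vectors coordinatewise.

\paragraph{One identity} For Hedge, the vector $\log(\pi^{t+1}/\pi^t)+\eta c^t$ would be constant. For \LocalOMD, it has the same mean under every $\pi_\mu$, and this is enough.

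\begin{lemma}\label{lem:identity}
For every round $t$, every outcome of the episodes and every policy $\mu$,
\[
\scal{\pi_\mu}{\log\frac{\pi^{t+1}}{\pi^t}+\eta c^t}=\eta u^t\,.
\]
\end{lemma}

\paragraph{General rates} The lemma leads to a bound that holds for all parameters.

\begin{theorem}\label{thm:general}
Let $\eta>0$, $\delta\in(0,1)$, $\iota_0:=\log((\AX+1)/\delta)$ and $\Lambda:=\max_{(x,a)\in\cI}\log\big(1/\mu^1_{1:}(x,a)\big)$. With probability at least $1-\delta$, Algorithm~\ref{alg:local} satisfies
\[
\regret^T_{\min}\leq\frac{\kappa\Lambda}{\eta}+\frac{\eta HT}{2}+\sqrt{8\iota_0H\kappa T}\,.
\]
\end{theorem}

The main theorem of \citet{fiegel2024local}, numbered 4.1 in arXiv:2309.00656, follows by substitution.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ and $\iota:=\log(2(\AX+1)/\delta)$. Run Algorithm~\ref{alg:local} from the uniform policy $\mu^1$ with $\eta=\sqrt{\log(A)\kappa(\mu^s)/(3HT)}$. Then, with probability at least $1-\delta$,
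\[
\regret^T_{\min}\leq\big(4+2\sqrt3\big)\,H^{3/2}\sqrt{\log(A)\,\iota\,\kappa(\mu^s)\,T}\,.
\]
\end{theorem}

\paragraph{Optimal rates} Starting from the sampling policy removes a factor $H$ from this bound.

\begin{corollary}\label{cor:optimal}
With $\mu^1=\mu^s$ and $\eta=\sqrt{2\kappa\log(\kappa)/(HT)}$, with probability at least $1-\delta$,
\[
\regret^T_{\min}\leq\big(\sqrt{2\log\kappa}+\sqrt{8\iota_0}\big)\sqrt{H\kappa T}\,.
\]
For $\mu^s=\mu^\star$, this is at most $\sqrt{18\,\iota_0H\AX T}$.
\end{corollary}

The exploitability gap of the averaged realization plans is at most the sum of the two players' regrets divided by $T$ \citep[Theorem~1]{kozuno2021learning}. Suppose that both players use Corollary~\ref{cor:optimal} with their balanced policies and with $\delta/2$ in place of $\delta$. The averages are then $\epsilon$-optimal with probability at least $1-\delta$ once
\[
T\geq 36\,H(\AX+\BY)\log\big(2(\AX+\BY)/\delta\big)/\epsilon^2\,,
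\]
where each round takes two episodes. Up to logarithmic factors, this matches the worst-case lower bound of \citet{fiegel2023adapting} for games whose action sets may vary in size.

\section{Conclusion}

With the rates $\eta/\kappa_x$, \LocalOMD can be analyzed as Hedge on $\AX$ experts. The regret bound $\sqrt{H\kappa T}$ is, up to logarithms, $\kappa$ times the small-loss bound for a cumulative loss of at most $HT/\kappa$. Two questions lie outside this argument.

\paragraph{Time-varying rates} \citet{fiegel2024local} also prove a coarser bound for adaptive rates and other regularizers, through a general theorem on dual stabilization. We do not reprove those results. Could a walk that changes over time give a sharp bound for adaptive rates?

\paragraph{On-policy sampling} The losses $c^t$ are bounded because the walk is built from the policy that collects the data. We do not know an equally short argument when that policy changes in every round.

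\begin{thebibliography}{99}

\bibitem[Bai et~al.(2022a)]{bai2022nearoptimal}
Y.~Bai, C.~Jin, S.~Mei, and T.~Yu.
Near-optimal learning of extensive-form games with imperfect information.
In \emph{International Conference on Machine Learning}, 2022a. arXiv:2202.01752.

\bibitem[Bai et~al.(2022b)]{bai2022phi}
Y.~Bai, C.~Jin, S.~Mei, Z.~Song, and T.~Yu.
Efficient Phi-regret minimization in extensive-form games via online mirror descent.
arXiv:2205.15294, 2022b.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{cesa2006prediction}
N.~Cesa-Bianchi and G.~Lugosi.
\emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem[Farina et~al.(2020)]{farina2020stochastic}
G.~Farina, C.~Kroer, and T.~Sandholm.
Stochastic regret minimization in extensive-form games.
In \emph{International Conference on Machine Learning}, 2020.

\bibitem[Fiegel et~al.(2023)]{fiegel2023adapting}
C.~Fiegel, P.~M\'enard, T.~Kozuno, R.~Munos, V.~Perchet, and M.~Valko.
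Adapting to game trees in zero-sum imperfect information games.
In \emph{International Conference on Machine Learning}, 2023. arXiv:2212.12567.

\bibitem[Fiegel et~al.(2024)]{fiegel2024local}
C.~Fiegel, P.~M\'enard, T.~Kozuno, R.~Munos, V.~Perchet, and M.~Valko.
Local and adaptive mirror descents in extensive-form games.
In \emph{Neural Information Processing Systems}, 2024. arXiv:2309.00656, September 2023.

\bibitem[Freund and Schapire(1997)]{freund1997decision}
Y.~Freund and R.~E. Schapire.
A decision-theoretic generalization of on-line learning and an application to boosting.
\emph{Journal of Computer and System Sciences}, 55(1):119--139, 1997.

\bibitem[Hoda et~al.(2010)]{hoda2010smoothing}
S.~Hoda, A.~Gilpin, J.~Pe\~na, and T.~Sandholm.
Smoothing techniques for computing Nash equilibria of sequential games.
\emph{Mathematics of Operations Research}, 35(2):494--512, 2010.

\bibitem[Koolen et~al.(2010)]{koolen2010hedging}
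W.~M. Koolen, M.~K. Warmuth, and J.~Kivinen.
Hedging structured concepts.
In \emph{Conference on Learning Theory}, 2010.

\bibitem[Kozuno et~al.(2021)]{kozuno2021learning}
T.~Kozuno, P.~M\'enard, R.~Munos, and M.~Valko.
Learning in two-player zero-sum partially observable Markov games with perfect recall.
In \emph{Neural Information Processing Systems}, 2021. arXiv:2106.06279.

\bibitem[Kuhn(1953)]{kuhn1953extensive}
H.~W. Kuhn.
Extensive games and the problem of information.
\emph{Annals of Mathematics Studies}, 28:193--216, 1953.

\bibitem[Lanctot et~al.(2009)]{lanctot2009monte}
M.~Lanctot, K.~Waugh, M.~Zinkevich, and M.~Bowling.
Monte Carlo sampling for regret minimization in extensive games.
In \emph{Neural Information Processing Systems}, 2009.

\bibitem[Pasteris et~al.(2026)]{pasteris2026tracking}
S.~Pasteris, R.~Savani, and T.~Turocy.
Tracking the best strategy in an extensive-form game.
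arXiv:2608.09501, 2026.

\bibitem[von Stengel(1996)]{vonstengel1996efficient}
B.~von Stengel.
Efficient computation of behavior strategies.
\emph{Games and Economic Behavior}, 14(2):220--246, 1996.

\bibitem[Zimin and Neu(2013)]{zimin2013online}
A.~Zimin and G.~Neu.
Online learning in episodic Markovian decision processes by relative entropy policy search.
In \emph{Neural Information Processing Systems}, 2013.

\end{thebibliography}

\appendix

\section{Related works}\label{app:related}

\paragraph{Fixed sampling} The framework comes from Monte Carlo counterfactual regret minimization \citep{lanctot2009monte}, and balanced sampling from \citet{farina2020stochastic}. The algorithm, the quantities $\kappa_x$, their recursion \eqref{eq:kappa} and Remark~\ref{rmk:balanced} are those of \citet{fiegel2024local}. So is the use of one deviation bound per pair to handle all comparators at once.

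\paragraph{Fictitious transitions} \citet[Lemma~C.8]{bai2022nearoptimal} write a balanced version of the dilated divergence of \citet{hoda2010smoothing} as a sum of ordinary divergences, one per depth. \citet{fiegel2023adapting} regularize with the entropy of the distributions induced at each depth by balanced transitions, and show that the updates are those of a dilated entropy. They reach the rate $\tcO(\sqrt{H\AX T})$ with an on-policy algorithm, so Corollary~\ref{cor:optimal} improves the guarantee of \LocalOMD but not the best known rate. For $\mu^s=\mu^\star$ and deterministic $\mu$, the masses $\pi_\mu(x,a)$ are the weights that \citet[Lemma~4]{pasteris2026tracking} show to sum to one. Their analysis is on-policy and in expectation, and it propagates a second-order expansion along the trajectory.

\paragraph{Telescoping} The cancellation of normalizing constants along a trajectory is a standard step for dilated entropies \citep{kozuno2021learning,bai2022nearoptimal,fiegel2024local,pasteris2026tracking}, and Lemma~\ref{lem:identity} is an instance of it. Here the same identity, evaluated at $\mu=\mu^{t+1}$, also replaces the stability analysis.

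\paragraph{Hedge} Inequality \eqref{eq:hedge} below has the form of the bound of \citet{freund1997decision}. Exponential weights restricted to a polytope are well known \citep{koolen2010hedging,zimin2013online}. A different link with Hedge, in which the experts are the deterministic policies, is studied by \citet{bai2022phi}.

\section{LocalOMD analysis}\label{app:analysis}

We use twice the following consequence of the convexity of the exponential:
\begin{equation}\label{eq:chord}
e^{\theta z}\leq1+(e^\theta-1)z\qquad\text{for }\theta\in\mathbb{R},\ z\in[0,1]\,.
\end{equation}

\subsection{The identity}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Drop the index $t$ from the trajectory, from $q$ and from $\tell$. Set $r_0:=1$ and $r_h:=\mu_{1:}(x_h,a_h)/\mu^s_{1:}(x_h,a_h)$.

By \eqref{eq:walk}, $\pi^{t+1}/\pi^t=\mu^{t+1}_{1:}/\mu^t_{1:}$. The value of $\log(\pi^{t+1}/\pi^t)$ at the pair where a walk stops is therefore the sum of $\log\big(\mu^{t+1}(a|x)/\mu^t(a|x)\big)$ over all the pairs of that walk. These terms vanish unless $x$ is one of $x_1,\dots,x_H$. The walk of $\mu$ visits $x_h$ with probability $\kappa_{x_h}r_{h-1}/\kappa$ and then draws its action from $\mu(\cdot|x_h)$. Taking expectations and using \eqref{eq:update},
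\begin{align*}
\scal{\pi_\mu}{\log\frac{\pi^{t+1}}{\pi^t}}
&=\sum_{h=1}^H\frac{\kappa_{x_h}r_{h-1}}{\kappa}\cdot\frac{\eta}{\kappa_{x_h}}
\left(q_h-\frac{\mu(a_h|x_h)}{\mu^s(a_h|x_h)}(\ell_h+q_{h+1})\right)\\
&=\frac{\eta}{\kappa}\sum_{h=1}^H\big(r_{h-1}q_h-r_hq_{h+1}-r_h\ell_h\big)
=\eta u^t-\eta\scal{\pi_\mu}{c^t}\,.
\end{align*}
In the last step, the terms in $q$ telescope to $q_1$, and the terms in $\ell$ are given by \eqref{eq:losses}.
\end{proof}

\subsection{General rates analysis}

We recall the multiplicative Chernoff bound \citep[see][Appendix~A, for the underlying moment inequality]{cesa2006prediction}, with its proof.

\begin{lemma}\label{lem:chernoff}
Let $U^t\in[0,1]$ be $\cF^t$-measurable, and let $\bar U^t:=\E[U^t|\cF^{t-1}]$. For fixed $\theta\in\mathbb{R}$ and $b>0$, with probability at least $1-e^{-b}$,
\[
\theta\sum_{t=1}^TU^t\leq(e^\theta-1)\sum_{t=1}^T\bar U^t+b\,.
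\]
\end{lemma}

\begin{proof}
By \eqref{eq:chord}, $\E[e^{\theta U^t}|\cF^{t-1}]\leq1+(e^\theta-1)\bar U^t\leq\exp\big((e^\theta-1)\bar U^t\big)$. Hence the variable $\exp\sum_t\big(\theta U^t-(e^\theta-1)\bar U^t\big)$ has expectation at most $1$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $S:=\sum_t\scal{\pi^t}{c^t}$ and $S_\mu:=\sum_t\scal{\pi_\mu}{c^t}$, and let $\bar S$ and $\bar S_\mu$ be the same sums with $\bar c^{\,t}$ in place of $c^t$. By \eqref{eq:losses},
\[
\regret^T_{\min}=\kappa\max_\mu\,(\bar S-\bar S_\mu)\qquad\text{and}\qquad 0\leq\kappa\bar S\leq HT\,.
\]

\textit{Hedge inequality.} Sum Lemma~\ref{lem:identity} over $t$. Since $\pi^{T+1}/\pi^1=\mu^{T+1}_{1:}/\mu^1_{1:}\leq e^\Lambda$, every policy $\mu$ satisfies
\[
\eta\sum_{t=1}^Tu^t=\eta S_\mu+\scal{\pi_\mu}{\log\frac{\pi^{T+1}}{\pi^1}}\leq\eta S_\mu+\Lambda\,.
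\]
Next, use the same lemma with $\mu=\mu^{t+1}$, followed by $\log z\leq z-1$ and \eqref{eq:chord}:
\[
-\eta u^t=\scal{\pi^{t+1}}{\log\frac{\pi^te^{-\eta c^t}}{\pi^{t+1}}}
\leq\scal{\pi^t}{e^{-\eta c^t}}-1\leq-(1-e^{-\eta})\scal{\pi^t}{c^t}\,.
\]
Let $\rho:=(1-e^{-\eta})/\eta$, so that $0<\rho\leq1$ and $1-\rho\leq\eta/2$. The two displays give
\begin{equation}\label{eq:hedge}
\rho S\leq S_\mu+\Lambda/\eta\qquad\text{for every }\mu\,.
\end{equation}

\textit{Concentration.} Set $\lambda:=\sqrt{2\kappa\iota_0/(HT)}$. Apply Lemma~\ref{lem:chernoff} with $b=\iota_0$ to $U^t=\scal{\pi^t}{c^t}$ with $\theta=-\lambda$, and to each of the $\AX$ coordinates $U^t=c^t(x,a)$ with $\theta=\lambda$. All $\AX+1$ inequalities hold together with probability at least $1-\delta$. On this event, averaging the coordinate inequalities under $\pi_\mu$ gives, for all $\mu$ simultaneously,
\begin{equation}\label{eq:conc}
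(1-e^{-\lambda})\bar S\leq\lambda S+\iota_0\,,\qquad \lambda S_\mu\leq(e^\lambda-1)\bar S_\mu+\iota_0\,.
\end{equation}

\textit{Conclusion.} Chaining \eqref{eq:hedge} and \eqref{eq:conc},
\[
\rho(1-e^{-\lambda})\bar S\leq\lambda\rho S+\iota_0\leq(e^\lambda-1)\bar S_\mu+2\iota_0+\lambda\Lambda/\eta\,.
\]
Dividing by $e^\lambda-1\geq\lambda$ yields $\rho e^{-\lambda}\bar S\leq\bar S_\mu+2\iota_0/\lambda+\Lambda/\eta$. Moreover, $1-\rho e^{-\lambda}\leq(1-\rho)+(1-e^{-\lambda})\leq\eta/2+\lambda$. Hence
\[
\regret^T_{\min}\leq\Big(\frac\eta2+\lambda\Big)HT+\frac{2\kappa\iota_0}{\lambda}+\frac{\kappa\Lambda}{\eta}
=\frac{\kappa\Lambda}{\eta}+\frac{\eta HT}{2}+\sqrt{8\iota_0H\kappa T}\,.\qedhere
\]
\end{proof}

\subsection{Choices of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The uniform policy has $\Lambda\leq H\log A$. With the stated $\eta$, Theorem~\ref{thm:general} gives
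\[
\regret^T_{\min}\leq\Big(\sqrt3\,H+\frac{1}{2\sqrt3}\Big)\sqrt{\log(A)H\kappa T}+\sqrt{8\iota_0H\kappa T}\,.
\]
The bracket is at most $2\sqrt3\,H\sqrt\iota$, because $H\geq1$ and $\iota\geq1$. Also $\sqrt{8\iota_0}\leq4H\sqrt{\log(A)\iota}$, because $\iota_0\leq\iota$ and $\log A\geq\log2>1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
For any pair, a policy that follows its history has $\mu_{1:}(x,a)=1$, so the definition of $\kappa$ gives $\kappa\geq1/\mu^s_{1:}(x,a)$. Thus $\Lambda\leq\log\kappa$, and $\kappa\geq2$ since $A\geq2$. Substituting in Theorem~\ref{thm:general} proves the first bound. The second follows from $\kappa(\mu^\star)=\AX$ and $\log\AX\leq\iota_0$.
\end{proof}

\end{document}
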